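# Invariant Steklov eigenvalues have no extremal metrics: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longa recently proved that, for a compact group of positive dimension, the normalised invariant Steklov eigenvalues have no extremal metrics. We prove this with one explicit deformation, which fixes the boundary metric and the whole invariant spectrum but changes the volume. No perturbation theory of eigenvalues is needed. We also give short proofs of Longa's two unboundedness theorems, for conformal classes and for Euclidean domains of revolution, based on the Poincaré and trace inequalities.

## 1. Introduction

Let $M$ be a compact connected smooth manifold of dimension $n\ge3$ with nonempty boundary, and let a compact Lie group $G$ act smoothly on $M$. All metrics are smooth, and "invariant" means $G$-invariant. For an invariant metric $g$, put $E_g(u)=\int_M|du|_g^2\,dV_g$. The invariant Steklov eigenvalues are

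$$
\sigma_k^G(g)=\min_{\substack{V\subset C^\infty(M)^G\\ \dim V=k+1}}\ \max_{0\ne u\in V}\ \frac{E_g(u)}{\int_{\partial M}u^2\,dA_g},\qquad k\ge0, \tag{1}
$$

where a quotient with zero denominator is $+\infty$.

As in [Lo], we assume throughout that the action is *boundary-nontransitive*: some component of $\partial M$ meets two different orbits. Averaging a function that separates these orbits gives an invariant function whose powers are linearly independent on $\partial M$. So all the numbers (1) are finite, and this is our only use of the assumption. Since $M$ is connected, $\sigma_k^G(g)>0$ for $k\ge1$.

The normalised eigenvalues are

$$
\bar\sigma_k^G(g)=\sigma_k^G(g)\,\operatorname{Vol}(\partial M,g)\,\operatorname{Vol}(M,g)^{\frac{2-n}{n}}.
$$

An invariant metric $g$ is *$\bar\sigma_k^G$-extremal* if, for every smooth family of invariant metrics $g_t$ with $g_0=g$, either

$$
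\bar\sigma_k^G(g_t)\le\bar\sigma_k^G(g)+o(t)\qquad\text{or}\qquad\bar\sigma_k^G(g_t)\ge\bar\sigma_k^G(g)+o(t) \tag{2}
$$

as $t\to0$ from both sides.

### Known results

The following theorems are due to Longa [Lo], whose lettering we keep. Theorem A is our main subject.

**Theorem A.** *If $G$ acts effectively and $\dim G\ge1$, then for every $k\ge1$ there is no $\bar\sigma_k^G$-extremal invariant metric on $M$.*

**Theorem B.** *If $G$ acts effectively and $\dim G\ge1$, then $\bar\sigma_1^G$ is unbounded on the invariant metrics conformal to any given invariant metric.*

**Theorem D.** *Let $G=\mathrm O(n-1)$ act on the first factor of $\mathbb R^{n-1}\times\mathbb R$, with $n\ge3$. Then $\bar\sigma_1^G$ is unbounded on the smooth bounded invariant Euclidean domains diffeomorphic to the ball.*

Theorems A and B are Steklov analogues of theorems of Colbois, Dryden and El Soufi [CDE] on closed manifolds. To my knowledge, the proofs in [Lo] are the only previous ones.

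The proof of Theorem A in [Lo] follows [CDE] and uses techniques of Fraser–Schoen [FS] and Karpukhin–Métras [KM]. It requires Lipschitz continuity of eigenvalues, smooth dependence of spectral projections, a first variation formula, a density lemma for pairs of tensors, compactness of eigenfunctions and a convex separation argument. These show that an extremal metric has the form $\sum du_i\otimes du_i$ with invariant eigenfunctions $u_i$, which is impossible.

The proof of Theorem B uses principal orbits, an equivariant product model, a mixed Steklov–Neumann problem and two spectral convergence results. The proof of Theorem D uses corrugated rounded cylinders, with quantitative trace estimates on four kinds of boundary piece.

### What is new

We deduce Theorem A from the following elementary statement. Section 2 contains the entire proof, and uses nothing about the eigenvalues beyond (1) and their positivity.

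**Theorem 1.** *Suppose that $G$ acts effectively and $\dim G\ge1$. For every invariant metric $g$ there are a smooth family $(g_t)_{t\in\mathbb R}$ of invariant metrics with $g_0=g$ and a smooth function $\tau\ge0$, not identically zero, such that*

1. *$g_t=g$ at every point of $\partial M$;*
2. *$E_{g_t}(u)=E_g(u)$ for every smooth invariant function $u$;*
3. *$dV_{g_t}=e^{t\tau}dV_g$.*

We obtain Theorem B from a quantitative bound that also applies to finite groups. It is proved by averaging two bump functions over $G$, without structure theory for group actions or spectral convergence.

**Theorem 2.** *There is a constant $c_n>0$, depending only on $n$, such that for every invariant metric $\hat g$ and every $p\in\partial M$,*

$$
\sup\{\bar\sigma_1^G(g): g\text{ invariant and conformal to }\hat g\}\ \ge\ c_n\,\#(Gp)^{2/n}.
$$

*In particular, the supremum is infinite if the orbit $Gp$ is infinite.*

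For Theorem D we need a quantitative trace estimate on only one boundary piece. As in the proof of Theorem 2, we give that piece so much area that any finite bound suffices for the rest of the boundary.

### Sources of the ideas

Rescaling a metric along orbits is classical; see Cheeger [Ch]. Bleecker [Bl] combines such a rescaling with a scalar factor that preserves the volume form, and Cianci and Girouard [CG] apply his metrics to the Steklov problem. We choose the scalar factor to preserve the energy of invariant functions instead. In the correspondence between metrics and conductivities for $n\ge3$ (see Lee–Uhlmann [LU]), this changes the conductivity only along the orbits.

Concentrating the metric near an orbit is the idea of [CDE] and [Lo], and corrugating a wide flat solid is the idea of [Lo]. Oscillating boundaries were used to imitate boundary weights by Bucur–Nahon [BN] and Karpukhin–Lagacé [KL]. The factor $\#(Gp)^{2/n}$ is familiar from the equivariant Yamabe problem; see [Ma].

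**Notation.** We write $d\gamma$ for the Haar probability measure on $G$, and $\bar\phi(x)=\int_G\phi(\gamma x)\,d\gamma$ for the average of a function $\phi$. We fix a smooth invariant function $\beta\ge0$ that vanishes exactly on $\partial M$, for example the average of a boundary defining function.

## 2. There are no extremal metrics

**Proof of Theorem 1.** Since the action is effective and $\dim G\ge1$, some one-parameter subgroup of $G$ generates a vector field $X\not\equiv0$. The field $Y=\beta X$ is not identically zero. It is tangent to the orbits and vanishes on $\partial M$, and the same holds for each translate $\gamma_*Y$. Define an endomorphism $P$ of $TM$ and a function $\tau$ by

$$
Pv=\int_G g(v,\gamma_*Y)\,\gamma_*Y\,d\gamma,\qquad \tau=\operatorname{tr}P=\int_G|\gamma_*Y|_g^2\,d\gamma .
$$

Then $P$ is smooth, $g$-symmetric and invariant, and it vanishes on $\partial M$. Also $\tau\ge0$, with $\tau>0$ wherever $Y\ne0$. If $u$ is invariant, its $g$-gradient is orthogonal to the orbits, so $P\nabla u=0$.

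Set

$$
g_t(v,w)=e^{t\tau}\,g\big(e^{-(n-2)tP}v,\,w\big). \tag{3}
$$

This is a smooth family of invariant metrics, with $g_0=g$ and $g_t=g$ on $\partial M$. The determinant of $g_t$ relative to $g$ is $e^{nt\tau}e^{-(n-2)t\tau}=e^{2t\tau}$, so $dV_{g_t}=e^{t\tau}dV_g$. For invariant $u$,

$$
|du|_{g_t}^2=e^{-t\tau}\,g\big(e^{(n-2)tP}\nabla u,\nabla u\big)=e^{-t\tau}|du|_g^2 .
$$

Hence $|du|_{g_t}^2\,dV_{g_t}=|du|_g^2\,dV_g$. ∎

**Proof of Theorem A.** Let $g$ be any invariant metric and let $k\ge1$. Along the family of Theorem 1, neither the numerator nor the denominator in (1) depends on $t$. Therefore

$$
\bar\sigma_k^G(g_t)=\sigma_k^G(g)\,\operatorname{Vol}(\partial M,g)\left(\int_Me^{t\tau}\,dV_g\right)^{\frac{2-n}{n}}. \tag{4}
$$

Since $n\ge3$ and $\int_M\tau\,dV_g>0$, this is a smooth function of $t$ with strictly negative derivative at $0$. So the first alternative in (2) fails as $t\to0^-$, and the second fails as $t\to0^+$. ∎

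## 3. Two standard facts

The two unboundedness proofs use the following facts.

**(R)** Let $u$ be an invariant eigenfunction for $\sigma_1^G(g)$, normalised by $E_g(u)=1$. It is smooth and has mean zero on $\partial M$. So for every constant $a$,

$$
\frac1{\sigma_1^G(g)}=\int_{\partial M}u^2\,dA_g\le\int_{\partial M}(u-a)^2\,dA_g .
$$

**(P)** Let $D$ be a compact connected Riemannian manifold with Lipschitz boundary, and let $\mu$ be a probability measure on $D$ with bounded density. For $u\in H^1(D)$ and $a=\int u\,d\mu$,

$$
\int_D(u-a)^2\,dV+\int_{\partial D}(u-a)^2\,dA\le C(D,\mu)\int_D|du|^2\,dV .
$$

When $\mu$ is the normalised volume, (P) is the Poincaré inequality combined with the trace inequality. The general case follows because, by the Poincaré inequality, changing $\mu$ changes $a$ by at most a constant times $\|du\|_{L^2}$.

From now on, $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line.

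## 4. Unboundedness in a conformal class

**Proof of Theorem 2.** Unmarked norms and measures refer to $\hat g$. Take a boundary chart centred at $p$ in which $\hat g(p)$ is the Euclidean inner product, and let $B_r$ be the closed coordinate half-ball of radius $r$. Fix $r$ so small that $\frac12g_{\rm euc}\le\hat g\le2g_{\rm euc}$ on $B_{3r}$. Choose $\psi,\phi\in C^\infty(M)$ with

$$
\mathbf 1_{B_r}\le\psi\le\mathbf 1_{B_{2r}}\le\phi\le\mathbf 1_{B_{3r}} .
$$

*Step 1: averaging.* Let $u$ be smooth and invariant, and let $a$ be its Euclidean mean over $B_{2r}$. Rescaling (P) from the unit half-ball gives

$$
\int_{\partial M}\psi\,(u-a)^2\,dA\le Cr\int_M\phi\,|du|^2\,dV .
$$

Averaging a function over $G$ does not change its integral against an invariant function. Hence

$$
\int_{\partial M}\bar\psi\,(u-a)^2\,dA\le Cr\int_M\bar\phi\,|du|^2\,dV,\qquad\int_{\partial M}\bar\psi\,dA\ge cr^{n-1}. \tag{5}
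$$

The gain from averaging is that $\bar\phi$ is small. Let $\eta=\eta(r)$ be the Haar measure of

$$
\{\gamma\in G:\gamma B_{3r}\cap B_{3r}\ne\emptyset\}.
$$

As $r\downarrow0$, these closed sets decrease to the stabiliser of $p$, so $\eta(r)\to1/\#(Gp)$.

The definition of $\bar\phi$ gives $\bar\phi\le\eta$ on $B_{3r}$. The same bound holds on all of $M$, because $\bar\phi$ is invariant and vanishes on orbits that miss $B_{3r}$. Thus $\eta>0$ and

$$
\int_M\bar\phi^{\frac n{n-2}}\,dV\le\eta^{\frac2{n-2}}\int_M\phi\,dV\le C\eta^{\frac2{n-2}}r^n .
$$

We can therefore fix $\varepsilon>0$ so small that $f=(\bar\phi+\varepsilon)^{1/(n-2)}$ satisfies

$$
\int_Mf^n\,dV\le C\eta^{\frac2{n-2}}r^n . \tag{6}
$$

*Step 2: the metric.* For $K,j>0$, consider the smooth invariant metric

$$
g=\big(f^{n-1}+Ke^{-j\beta}\bar\psi\big)^{\frac2{n-1}}\,\hat g .
$$

Its conformal factor is at least $f^2$, and $\beta=0$ on $\partial M$. Hence

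$$
E_g(u)\ge\int_M(\bar\phi+\varepsilon)|du|^2\,dV,\qquad dA_g=(f^{n-1}+K\bar\psi)\,dA .
$$

Take $u$ as in (R) and $a$ as in Step 1. Then $\int_M\bar\phi\,|du|^2\,dV\le1$ and $\int_M|du|^2\,dV\le1/\varepsilon$. The second bound and (P) on $(M,\hat g)$ give

$$
\int_{\partial M}f^{n-1}(u-a)^2\,dA\le L,
$$

where $L>0$ depends on the choices already made, but not on $K$ or $j$. By (R) and (5),

$$
\frac1{\sigma_1^G(g)}\le L+CKr,\qquad\operatorname{Vol}(\partial M,g)\ge cKr^{n-1}.
$$

Choose $K=L/r$. Then $\sigma_1^G(g)\operatorname{Vol}(\partial M,g)\ge cr^{n-2}$ for every $j$.

As $j\to\infty$, dominated convergence gives $\operatorname{Vol}(M,g)\to\int_Mf^n\,dV$. So for large $j$, (6) yields

$$
\bar\sigma_1^G(g)\ge c\,r^{n-2}\Big(\eta^{\frac2{n-2}}r^n\Big)^{\frac{2-n}n}=c\,\eta(r)^{-2/n}.
$$

Letting $r\to0$ proves the theorem. ∎

**Proof of Theorem B.** By Theorem 2, it suffices to find an infinite orbit in $\partial M$. The field $X\not\equiv0$ of Section 2 is a Killing field of every invariant metric. A Killing field on a connected manifold is determined by its value and covariant derivative at one point, so $\nabla X\ne0$ at every zero of $X$.

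If $X$ vanished on all of $\partial M$, then at $p\in\partial M$ the skew-symmetric map $\nabla X$ would vanish on the hyperplane $T_p\partial M$. It would then be zero, a contradiction. So $X(p)\ne0$ for some $p\in\partial M$, and the orbit of this point is infinite. ∎

**Remark.** Since $\nabla X\ne0$ at the zeros of $X$, these zeros lie locally in hypersurfaces. So the function $\tau$ of Section 2 is positive almost everywhere. By (4), each $\bar\sigma_k^G$ with $k\ge1$ therefore takes every positive value exactly once along the family (3), although the boundary metric and the invariant spectrum stay fixed.

## 5. Domains of revolution

**Proof of Theorem D.** Write points as $(x,z)\in\mathbb R^{n-1}\times\mathbb R$ and put $r=|x|$. Fix $R\ge1$ and consider the solid ellipsoid

$$
\Omega_0=\{r\le3R,\ |z|\le b(r)\},\qquad b(r)=2\sqrt{1-\frac{r^2}{9R^2}} .
$$

On $I=[R,R+1]\subset[R,2R]$ we have $1\le b\le2$ and $|b'|\le1$.

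*Step 1: the domain.* Fix once and for all $\kappa\in C_c^\infty((0,1))$ with $\kappa\ge0$ and $\max\kappa=1$. For an integer $K\ge1$, add $K$ circular ridges to the top of $\Omega_0$:

$$
h(r)=\sum_{i=0}^{K-1}\kappa\big(K(r-R)-i\big),\qquad H=b+h,\qquad\Omega=\{r\le3R,\ -b(r)\le z\le H(r)\}.
$$

The map given by $(x,z)\mapsto\big(x,\,z+\frac{h}{2b}(z+b)\big)$ for $r\in I$, and by the identity elsewhere, is a diffeomorphism of $\mathbb R^n$ taking $\Omega_0$ onto $\Omega$. So $\Omega$ is a smooth invariant domain diffeomorphic to the ball. It contains $\Omega_0$, and $\operatorname{Vol}(\Omega)\le CR^{n-1}$.

On $I$ we have

$$
1\le H\le3,\qquad|H'|\le CK,\qquad\int_I|H'|\,dr\ge2K-1\ge K .
$$

The graph $\Gamma=\{r\in I,\ z=H(r)\}\subset\partial\Omega$ has area element $r^{n-2}\sqrt{1+H'^2}\,dr\,d\omega$, where $d\omega$ is the measure on $\mathbb S^{n-2}$. Hence $\operatorname{Vol}(\partial\Omega)\ge cKR^{n-2}$.

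*Step 2: the eigenvalue.* Take $u(x,z)=v(r,z)$ on $\Omega$ as in (R), and let $a$ be the mean of $v$ over the unit square $S=I\times[0,1]$. For $(r,s)\in S$, the fundamental theorem of calculus and Cauchy–Schwarz give

$$
\big(v(r,H(r))-a\big)^2\le2\big(v(r,s)-a\big)^2+6\int_0^{H(r)}v_z(r,z)^2\,dz .
$$

Integrate over $S$ and apply (P) on $S$. Since $u$ has energy $1$,

$$
\int_I\big(v(r,H(r))-a\big)^2\,dr\le C\int_I\int_0^{H(r)}(v_r^2+v_z^2)\,dz\,dr\le CR^{2-n}.
$$

The area element of $\Gamma$ is at most $CKR^{n-2}\,dr\,d\omega$, so $\int_\Gamma(u-a)^2\,dA\le CK$.

The rest of $\partial\Omega$ lies in $\partial\Omega_0$. The number $a$ is the mean of $u$ for a probability measure on $\Omega_0$ that has bounded density and does not depend on $K$. So (P) on $\Omega_0\subset\Omega$ gives $\int_{\partial\Omega_0}(u-a)^2\,dA\le L$, where $L=L(n,R)$ is independent of $K$.

Choose $K\ge L$. Then (R) gives $\sigma_1^G(\Omega)\ge c/K$, and therefore

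$$
\bar\sigma_1^G(\Omega)\ge\frac cK\cdot KR^{n-2}\cdot R^{\frac{(n-1)(2-n)}n}=c\,R^{\frac{n-2}n}.
$$

Letting $R\to\infty$ proves the theorem. ∎
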